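# Fictitious Play When Continuous Time Converges and Discrete Time Does Not: A Geometric Analysis in Bimatrix Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fictitious play (FP) is usually analyzed through its continuous-time version. Known arguments that carry convergence back to discrete time need extra information, such as uniform attraction or the absence of cycles of equilibria. We show that some such information is indispensable. We construct a $6\times6$ game with integer payoffs and no payoff ties in which *every* continuous-time trajectory approaches the set of Nash equilibria. Discrete-time FP fails to do so from an open set of initial beliefs, although its best responses are unique in every round. Regret matching also fails in this game, with probability as close to one as desired, which answers a question of Viossat and Zapechelnyuk (2013) in the negative. The construction couples a planar spiral, which accumulates the overshoots of the discrete process, with a loop that continuous time needs infinitely long to complete. Finally, a $4\times4$ game shows that discrete-time convergence does not imply continuous-time convergence either.

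## 1 Introduction

In fictitious play [6], two players repeat a game, and each best responds to the empirical frequencies of the other's past actions. The pair $z_t$ of frequencies evolves by
$$z_{t+1}-z_t\in\tfrac1{t+1}\big(\operatorname{BR}(z_t)-z_t\big).$$
It approaches the set of Nash equilibria (NE) in zero-sum games [16], identical-interest games [15] and nondegenerate $2\times n$ games [3]. It can cycle in $3\times3$ games [17].

Because the steps vanish, much of the theory studies the inclusion $\dot z\in\frac1t(\operatorname{BR}(z)-z)$ instead. Its conclusions pass to discrete time when trajectories converge uniformly [7, 10], or when all internally chain transitive sets consist of equilibria [2]. Convergence of each individual trajectory is a weaker hypothesis. Viossat and Zapechelnyuk [18, remark (g)] point out this gap. They leave open whether that hypothesis forces convergence of a class of no-regret dynamics that includes regret matching. To our knowledge, the question has also remained undecided for FP itself. We therefore ask:

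1. *If every continuous-time trajectory approaches equilibrium, must discrete-time FP do so?*
2. *Must regret matching do so?*
3. *Conversely, does discrete-time convergence imply continuous-time convergence?*

Our starting point is the geometric analysis of Liang, Mohammadi and Zhang [11]. They project two-action games onto a planar grid and pass to discrete time in three steps. Late iterates follow finite pieces of continuous trajectories. Stable equilibria capture the iterates despite their *overshoots* across switching lines. Transitions between saddles form no cycle, since a flux computation excludes closed chains of arcs.

This argument shows where a counterexample should be sought: in a cycle of equilibria that overshoots can travel and continuous trajectories cannot. We build such a cycle and drive it with the planar spiral of [11]. All three answers are negative (Table 1).

- We construct a $3\times3$ game with a loop from an equilibrium back to itself whose last arc takes infinite time, and we classify the trajectories that avoid this arc.
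- We couple this game with matching pennies and prove that every continuous-time trajectory of the resulting $6\times6$ game approaches equilibrium.
- We prove that discrete-time FP and regret matching do not converge in the same game.
- We give a $4\times4$ game in which the roles of the two time scales are reversed.

**Table 1.** ✓: every trajectory approaches the NE set. ✗: some do not. Neither game has payoff ties.

| Game | Continuous FP | Discrete FP | Regret matching | Reference |
|---|---|---|---|---|
| $6\times6$ | ✓ | ✗ | ✗ | Thms. 7, 9 |
| $4\times4$ | ✗ | ✓ | not studied | Prop. 10 |

**Organization.** Section 2 defines the processes and the game. Section 3 analyzes the $3\times3$ component. Sections 4 and 5 treat continuous and discrete time, Section 6 treats the converse, and Section 7 concludes. Related work and complete proofs are in the appendices.

## 2 Preliminaries

**Notation.** We write $e_i$ for a unit vector and $R^+$ for the positive part of a vector $R$. We repeatedly use the fact that two Lipschitz functions have equal derivatives at almost every (a.e.) point where they are equal. A game has *no payoff ties* if, against each pure action of the opponent, a player's actions all earn different payoffs.

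### 2.1 Learning processes

We work with cumulative counts. A *path* is a pair $(X(t),Y(t))$ of nonnegative, coordinatewise nondecreasing vectors, one for each player, each summing to $t$. Its *belief* is $(X(t),Y(t))/t$. The *score* of an action is its payoff against the opponent's count vector. An action is *played* at time $t$ if its count has positive derivative there.

**Definition 1.** A path is a *$\delta$-path* if, at a.e. time $t$, every played action has a score within $\delta t$ of that player's highest score. A *solution*, or continuous-time FP trajectory, is a $0$-path on an interval $[t_0,\infty)$ with $t_0>0$, or on $(0,\infty)$. In the latter case it is called *entire*.

Solutions are exactly the trajectories of the inclusion in Section 1, including those that mix at ties. The two discrete processes below are extended to paths by linear interpolation.

- **Discrete-time FP.** The vectors $X(1),Y(1)$ are arbitrary mixed strategies. In round $t+1$, each player plays a pure action with highest score at time $t$.
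- **Regret matching** [8]. The profile of round 1 is prescribed. The regret $R_t(a)$ of action $a$ is its score minus the player's total realized payoff. In round $t+1$, the players independently draw actions with probabilities proportional to $R_t^+$.

Playing an action leaves its regret unchanged. So a player who has a positive regret at time 1 always has one, and this will be the case below.

A process *converges* if the distance from its belief to the NE set tends to zero. The rescaling $(X(ct),Y(ct))/c$ of a $\delta$-path is again a $\delta$-path.

**Lemma 2 (Compactness).** *Let $\delta_k\to0$. Every sequence of $\delta_k$-paths on $[1,\infty)$ has a subsequence converging locally uniformly to a solution. Every sequence of $\delta_k$-paths on $[a_k,\infty)$ with $a_k\to0$ has a subsequence converging locally uniformly to an entire solution.*

### 2.2 The game

The *reduced game* has actions $\{0,1,2\}$ for each player. The row and column payoffs at $(i,j)$ are $A_{ij}$ and $B_{ij}$, where
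$$A=\begin{pmatrix}0&0&2\\0&1&0\\-1&2&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0&0\\0&4&0\\0&0&1\end{pmatrix}.$$
We denote its counts by $(P,Q)$ and its beliefs by $(p,q)$. The row scores $u$ and the column scores $v$ are
$$u=(2Q_2,\;Q_1,\;-Q_0+2Q_1+Q_2),\qquad v=(P_0,\;4P_1,\;P_2).$$

For an integer $M\ge15$, the game $\Gamma_M$ has rows $(\sigma,i)$ and columns $(\tau,j)$, with $\sigma,\tau\in\{\pm1\}$ and $i,j\in\{0,1,2\}$. Its payoffs are
$$r^1=\sigma\tau+\tau\,\mathbf 1\{i=1\}+MA_{ij},\qquad r^2=-\sigma\tau+3j\sigma+MB_{ij}.$$
Inspection shows that $\Gamma_M$ has no payoff ties. The term $3j\sigma$ serves only this purpose.

A path of $\Gamma_M$ projects to a path $(P,Q)$ of the reduced game. It also determines the cumulative sums $x$ of $\sigma$ and $y$ of $\tau$. The scores of $(\sigma,i)$ and $(\tau,j)$ are
$$\sigma y+y\,\mathbf 1\{i=1\}+Mu_i,\qquad -\tau x+3jx+Mv_j. \tag{1}$$
Thus the signs play matching pennies on their own, while $(i,j)$ follows the reduced game with score errors at most $|y|/M$ and $6|x|/M$. In particular, a belief is an NE of $\Gamma_M$ exactly when $x=y=0$ and its projection is an NE of the reduced game.

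## 3 Geometric Analysis of the Reduced Game

The reduced game is a variant of Shapley's game [17] in which one improvement, from row 0 to row 1 against column 0, has become a tie. The following equilibria will turn out to be its only ones:
$$\mathcal S=\{(p,e_0):p_2=0,\ p_1\le\tfrac15\},\qquad z^*=\big((\tfrac49,\tfrac19,\tfrac49),(\tfrac12,\tfrac13,\tfrac16)\big).$$

### 3.1 A loop of infinite duration

Let $\mathcal D$ be the relatively open set of beliefs at which $(0,0)$ is the unique best-response pair. Playing $(0,0)$ reduces none of the four *leads* $u_0-u_1$, $u_0-u_2$, $v_0-v_1$, $v_0-v_2$. A solution in $\mathcal D$ therefore stays there, and its belief tends to $(e_0,e_0)\in\mathcal S$.

**Lemma 3 (Itinerary).** *Suppose that, at some time, a solution has unique best responses forming one of the pairs*
$$(1,0)\to(1,1)\to(2,1)\to(2,2)\to(0,2)\to(0,0).$$
*Then it follows the rest of this itinerary and enters $\mathcal D$.*

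For example, start with $P=Q=(4,0,0)$ at $t=4$ and break the row player's tie in favor of row 1. The switches occur at $t=5,10,34,87,160$. Afterwards the belief returns toward its starting point $(e_0,e_0)$, but $u_0-u_1$ stays equal to $223$ forever. The loop closes only at $t=\infty$.

### 3.2 Global landscape

Define the relatively open set
$$\mathcal W=\{v_2<\max(v_0,v_1),\quad u_2<u_1,\quad u_0+u_2<2u_1\}.$$
It contains $\mathcal S$ and excludes $z^*$. Neither player's action 2 is a best response in $\mathcal W$.

**Lemma 4.** *(a) A solution that never enters $\mathcal D$ stays in $\mathcal W$ once it is there, and satisfies $u_1\le u_0$ from then on. (b) Every solution starting in $\mathcal W$ approaches $\mathcal S$.*

**Proposition 5 (Landscape).** *An entire solution that never enters $\mathcal D$ is of one of three types:*

1. *its belief is always $z^*$;*
2. *its belief is always in $\mathcal S$;*
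3. *its belief is $z^*$ until a time $t_1\in(0,\infty)$, after which only column 0 is played and the belief approaches $\mathcal S$.*

*The NE set of the reduced game is $\mathcal S\cup\{z^*\}$.*

Fix a relatively open set $\mathcal U$ with $\mathcal S\subset\mathcal U$ and $\overline{\mathcal U}\subset\mathcal W$.

**Lemma 6 (Return).** *There is $\delta>0$ such that every $\delta$-path on $[t_0,\infty)$ that starts in $\mathcal U$ is in $\mathcal U$ at arbitrarily large times.*

The proofs are in Appendix B.

## 4 Convergence of Continuous-time FP

**Theorem 7.** *For every $M\ge15$, every continuous-time FP trajectory of $\Gamma_M$ converges.*

*Proof sketch.* The planar spiral conserves $|x|+|y|$, so the errors in (1) are bounded. If the projected belief has a limit point in $\mathcal D$, the leads eventually exceed these errors, and $(0,0)$ is played forever. Otherwise, all rescaled limits are described by Proposition 5. Type 3 cannot occur, because no such limit leads from $\mathcal S$ back to $z^*$. The complete proof is in Appendix C.

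## 5 Nonconvergence in Discrete Time

In discrete time, each overshoot enlarges the spiral. The term $y$ in (1) then overcomes any fixed lead. For $L\in\mathbb N$, let
$$K_T(L)=\#\{t\in\{1,\dots,T\}:|y(t)|\le L\}.$$
Let $a^\circ$ be the pure profile with row $(+1,0)$ and column $(-1,2)$.

**Lemma 8 (The spiral grows).** *Consider $\Gamma_M$ and fix $L$.*

*(a) Under discrete-time FP with $x(1),y(1)\notin\mathbb Z$, we have $K_T(L)/T\to0$.*

*(b) Under regret matching started from $a^\circ$, we have $\liminf_T K_T(L)/T=0$ almost surely.*

Let $\mathcal O$ be the set of initial beliefs that satisfy two conditions. Each player's action in $a^\circ$ has probability greater than $9/10$, and no two scores of the same player differ by an integer. Each score difference is a nonconstant affine function of the belief, so $\mathcal O$ is nonempty and relatively open. Since payoffs are integers, FP started in $\mathcal O$ never meets a tie. Also $x(1),y(1)\notin\mathbb Z$ on $\mathcal O$, because $2x(1)$ and $2y(1)$ are score differences.

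**Theorem 9.** *For every $\eta>0$ and every sufficiently large $M$, the following hold in $\Gamma_M$.*

*(a) Discrete-time FP fails to converge from every initial belief in $\mathcal O$.*

*(b) Regret matching started from $a^\circ$ fails to converge with probability at least $1-\eta$.*

*Proof sketch.* Both processes reach $\mathcal U$ at a late time and are $\delta$-paths afterwards. Lemma 6 then excludes convergence to $z^*$. If the projection approached $\mathcal S$, the lead of row 0 over row 1 would stay bounded above. By Lemma 8, row 1 would then have frequency at least $1/4-o(1)$ along a subsequence, whereas $p_1\le1/5$ on $\mathcal S$. The complete proof is in Appendix D.

Theorems 7 and 9 together answer the first two questions.

## 6 Does Discrete-time Convergence Imply Continuous-time Convergence?

Overshoots can also help, by preventing a player from remaining indifferent. Let $\Gamma'$ have rows $(\sigma,a)$ and columns $(\tau,d)$, with $\sigma,\tau\in\{\pm1\}$ and $a,d\in\{0,1\}$, and payoffs
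$$r^1=\sigma\tau+a\tau,\qquad r^2=-\sigma\tau+d(10a-9).$$

**Proposition 10.** *The game $\Gamma'$ has no payoff ties. Discrete-time FP converges from every initial belief under every pure-action tie-breaking rule. Some continuous-time trajectory does not converge.*

The proof is in Appendix E.

## 7 Concluding Remarks

Convergence of FP in continuous time and convergence in discrete time are logically independent properties, even among games without payoff ties. Continuous-time convergence does not imply convergence of regret matching either. A general transfer theorem therefore needs an additional hypothesis, such as uniform attraction or the acyclicity established in [11].

Our games are not generic: they have an additive structure and a continuum of equilibria. We do not know whether the implication from continuous to discrete time holds for generic payoffs. The threshold on $M$ comes from a compactness argument, and we have not computed it.

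## A Related Work

**From continuous to discrete time.** Hofbauer [10] and Harris [7] derive discrete-time convergence in zero-sum games from uniform convergence in continuous time. Benaïm, Hofbauer and Sorin [2] show that discrete-time limit sets are internally chain transitive. Lemmas 2 and 6 are elementary instances of this theory. Other results are stated for continuous time only [4, 14]. As noted in [18], those of [4] cover a restricted class of trajectories, whereas Theorem 7 covers all solutions of the inclusion.

**No-regret dynamics.** Viossat and Zapechelnyuk [18] are the closest earlier work. They show that potential-based no-regret dynamics [9] are perturbed versions of continuous-time FP. They also observe that convergence of all solutions does not confine chain transitive sets to equilibria. That leaves open whether an actual learning process follows a nonequilibrium chain. Theorem 9 exhibits two that do. Our upper bounds on regret are the standard ones [5, 8].

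**Ingredients.** The six-step cycle is Shapley's [17]. Overshoots in the planar spiral go back to Metrick and Polak [12], and their accumulation underlies known lower bounds on the rate of FP [1]. The identity (3) below is the Lyapunov identity for the spiral used in [11], written in cumulative counts. The use of a permanently indifferent player in Proposition 10 follows Monderer and Sela [13].

## B Proofs for Sections 2 and 3

**Proof of Lemma 2.** Paths are 1-Lipschitz in each coordinate, so the Arzelà–Ascoli theorem gives a locally uniform subsequential limit. Suppose an action is not a best response for the limit at time $t$. For large $k$, its score deficit on the $k$-th path exceeds the allowed error throughout a fixed neighborhood of $t$. Its count is constant on that neighborhood, and so is the limiting count. ∎

**Proof of Lemma 3.** While $(i,j)$ is played, $u$ grows at the rate given by column $j$ of $A$. The only column score that changes is $v_i$, which increases.

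If $(i,j)\in\{(1,0),(2,1),(0,2)\}$, then $A_{ij}$ is maximal in its column, so row $i$ remains the unique best response. The score $v_i$ reaches $v_j$ in finite time, and the third column remains strictly behind.

If $(i,j)\in\{(1,1),(2,2)\}$, then column $j$ extends its lead. Row $i+1$ (mod 3) reaches row $i$ in finite time, and the third row falls further behind.

At each such tie, the other player's best response is unique and remains so for a short time. The tie is therefore broken immediately in favor of the new action, which gives the next pair. ∎

**Proof of Lemma 4.** (a) Suppose $u_1>u_0$ at a time when the belief is in $\mathcal W$. On a short interval, row 1 is the unique best response, column 2 is not a best response, and $v_1-v_0$ strictly increases. At some time in this interval, the best-response pair is unique and equals $(1,0)$ or $(1,1)$. By Lemma 3 the solution enters $\mathcal D$, a contradiction. Hence $u_1\le u_0$ while the belief is in $\mathcal W$.

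In $\mathcal W$, the counts $P_2$ and $Q_2$ are constant. Thus both
$$\max(v_0,v_1)-v_2\qquad\text{and}\qquad 2u_1-u_0-u_2=Q_0-3Q_2$$
are nondecreasing. Moreover, $u_1-u_2\ge2u_1-u_0-u_2$ because $u_1\le u_0$. All three inequalities defining $\mathcal W$ keep a positive margin, so the solution cannot leave.

(b) The claim is clear if the solution enters $\mathcal D$. Otherwise (a) applies, so $P_2$ and $Q_2$ are constant and $Q_1\le2Q_2$ is bounded. Whenever $v_1>v_0$, column 1 is played at unit rate, so this happens for a finite total time. Hence $v_1-v_0=4P_1-P_0$ is bounded above. Dividing by $t$ shows that every limit point has $q=e_0$, $p_2=0$ and $4p_1\le p_0$. ∎

**Proof of Proposition 5.** Let $t_1\in[0,\infty]$ be the infimum of the times at which the belief is in $\mathcal W$. By Lemma 4(a), the belief is in $\mathcal W$ for all $t>t_1$.

**Step 1: the highest column score stalls outside $\mathcal W$.** We claim that $\max_jv_j$ has derivative zero at a.e. time $t<t_1$ at which the three column scores are not all equal.

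First suppose that column $j$ is the unique best response. The entries in each column of $A$ are distinct, except that $A_{00}=A_{10}$. So at a.e. such time, either the row best response $i$ is unique, or $j=0$ and $u_0=u_1>u_2$. The second alternative places the belief in $\mathcal W$. In the first, Lemma 3 gives $i\ne j$, since every pair $(j,j)$ lies on the itinerary. Hence $\dot v_j=0$.

Next suppose that exactly two columns $j$ and $j+1$ (mod 3) are best responses. At a.e. such time, $\dot v_j=\dot v_{j+1}$, and this is the derivative of the maximum. If it is positive, then rows $j$ and $j+1$ are both played. They are therefore tied, and $\dot u_{j+1}=\dot u_j$ at a.e. such time. On columns $(j,j+1)$, row $j+1$ of $A$ exceeds row $j$ by
$$(0,1)\ \text{ if } j=0,\qquad (1,1)\ \text{ if } j\in\{1,2\}.$$
Since $\dot Q$ is supported on these two columns, we get $j=0$ and $\dot Q=e_0$. Then $\dot u_2-\dot u_0=-1$, so $u_2<u_0=u_1$ at a.e. such time. This again places the belief in $\mathcal W$, and the claim follows.

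**Step 2: the belief is $z^*$ before $t_1$.** Let $g(t)=\max_jv_j(t)-\frac49t$. Since $v_0+\frac14v_1+v_2=t$, we have $g\ge0$, with equality exactly when the column scores are all equal. Also $g(0+)=0$. By Step 1, $\dot g=-\frac49$ at a.e. $t<t_1$ with $g(t)>0$. Hence $g=0$ on $(0,t_1)$.

On this interval, $P(t)=t(\frac49,\frac19,\frac49)$, so all three rows are played. This forces $u_0=u_1=u_2$, which gives $q=(\frac12,\frac13,\frac16)$. If $t_1=\infty$, the solution is of type 1.

**Step 3: only column 0 is played after $t_1$.** Suppose $t_1<\infty$. The quantity $u_0-u_1=2Q_2-Q_1$ vanishes at $t_1$, either by Step 2 or because $t_1=0$. After $t_1$, it is nonnegative and $Q_2$ is constant. Thus $Q_1$ is constant too, and $\dot Q=e_0$.

If $t_1>0$, Lemma 4(b) shows that the solution is of type 3. If $t_1=0$, then $q=e_0$, $p_2=0$, and column 0 is a best response. This is type 2.

**Step 4: equilibria.** Every point of $\mathcal S\cup\{z^*\}$ is an NE. Conversely, an NE gives an entire solution with constant belief. An NE in $\mathcal D$ would have to equal $(e_0,e_0)$, which is not in $\mathcal D$. So this solution is of type 1 or 2. ∎

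**Proof of Lemma 6.** It suffices to find $\delta$ such that every such path is in $\mathcal U$ at some time $t\ge2t_0$, and then to iterate.

Suppose no $\delta$ works. After rescaling, there are $\delta_k$-paths on $[1,\infty)$, with $\delta_k\to0$, that start in $\mathcal U$ and avoid it on $[2,\infty)$. By Lemma 2, a subsequence converges to a solution. This solution starts in $\overline{\mathcal U}\subset\mathcal W$ and avoids the open set $\mathcal U$ on $[2,\infty)$, contradicting Lemma 4(b). ∎

## C Proof of Theorem 7

**Step 1: the spiral is conserved.** By (1), at a.e. time,
$$\dot x=\operatorname{sgn}y\ \text{ if }y\ne0,\qquad \dot y=-\operatorname{sgn}x\ \text{ if }x\ne0. \tag{2}$$
Where $xy\ne0$, the derivative of $|x|+|y|$ is zero. At a.e. time with $x=0$, we have $\dot x=0$, and then (2) forces $y=0$. The same holds with the coordinates exchanged. On $\{x=y=0\}$, the derivative is again zero a.e. Hence
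$$|x(t)|+|y(t)|=E\quad\text{for a constant }E. \tag{3}$$

Thus $x/t$ and $y/t$ tend to zero, and every played reduced action has a score within $6E/M$ of the best. Let $\Omega$ be the set of limit points of the projected belief. It remains to show that $\Omega\subset\mathcal S\cup\{z^*\}$.

**Step 2: the case $\Omega\cap\mathcal D\ne\varnothing$.** At some late time, all four leads exceed $6E/M$. As long as they do, only $(0,0)$ is played, and playing it reduces none of them. So $(0,0)$ is played forever, and $\Omega=\{(e_0,e_0)\}$.

**Step 3: the case $\Omega\cap\mathcal D=\varnothing$.** Take any $t_k\to\infty$ and rescale the projected path by $t_k$. On $[t_k^{-1/2},\infty)$, the result is a $\delta_k$-path with $\delta_k\to0$. By Lemma 2, a subsequence converges to an entire solution. All its beliefs lie in $\Omega$, so Proposition 5 applies to it. Every point of $\Omega$ is the belief at time 1 of such a limit, so it suffices to exclude type 3.

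If a limit has type 3, then the closed set $\Omega$ contains $z^*$ and a point of $\mathcal S$. Hence $q_0(t)$ is arbitrarily close to $\frac12$, and also to $1$, at arbitrarily late times. Choose $s_k\to\infty$ with $q_0(s_k)\ge\frac9{10}$. Let $t_k$ be the first later time at which $q_0=\frac34$. Since $Q_0$ is nondecreasing, $s_k\le\frac56t_k$.

A limit of the rescalings by these $t_k$ has $q_0(1)=\frac34$ and $q_0(\frac56)\ge\frac34$. The first condition forces type 3. But a type 3 solution has
$$q_0(t)=\max\{\tfrac12,\ 1-\tfrac{t_1}{2t}\},$$
so $q_0(\frac56)<\frac34$. This is a contradiction. ∎

## D Proofs for Section 5

### D.1 Regret estimates

Start regret matching from $a^\circ$. At time 1, row $(-1,0)$ has regret $2$ and column $(-1,0)$ has regret $M-6$. So both players always have a positive regret.

For either player, let $Z_t=\|R_t^+\|_2$ and $\Delta=R_{t+1}-R_t$. There is an absolute constant $c$ with $\|\Delta\|_2\le cM$ and $Z_1\le cM$. Define
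$$\xi_t=\frac{\langle R_t^+,\Delta\rangle}{Z_t}=\frac{\|R_t^+\|_1}{Z_t}\,(\bar r-r). \tag{4}$$
Here $r$ is the player's payoff in round $t+1$, and $\bar r$ is its conditional mean given the history and the opponent's action in that round. Thus $\xi_t$ has conditional mean zero, and
$$Z_t+\xi_t\le Z_{t+1},\qquad Z_{t+1}^2\le\|R_t^++\Delta\|_2^2\le Z_t^2+2Z_t\xi_t+c^2M^2.$$
So $Z_t$ is a nonnegative submartingale with $\mathbb EZ_t^2\le c^2M^2t$. Doob's maximal inequality on dyadic blocks gives an absolute constant $C_0$ such that
$$\Pr\big(Z_t>\varepsilon Mt\ \text{ for some }t\ge N\big)\le\frac{C_0}{\varepsilon^2N}. \tag{5}$$
In particular, $Z_t=o(t)$ almost surely. Every action played in round $t+1$ has positive regret, so its score at time $t$ is within $Z_t$ of the best.

### D.2 Proof of Lemma 8

**(a)** The signs evolve by
$$x(t+1)=x(t)+\operatorname{sgn}y(t),\qquad y(t+1)=y(t)-\operatorname{sgn}x(t).$$
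The fractional parts of $x$ and $y$ are constant. Let $\kappa>0$ be the smaller of their distances to $\mathbb Z$. For $w\notin\mathbb Z$ and $s=\pm1$,
$$|w+s|=|w|+s\operatorname{sgn}w+2(1-|w|)\,\mathbf 1\{\operatorname{sgn}(w+s)\ne\operatorname{sgn}w\}.$$
The middle terms cancel when this is applied to $x$ and $y$. So $|x|+|y|$ is nondecreasing and gains at least $2\kappa$ at each sign change. Sign changes occur infinitely often, since otherwise one of $|x|,|y|$ would decrease at unit rate forever. Hence $|x|+|y|\to\infty$.

Fix $n$, and consider a sufficiently late window of $n$ consecutive times. At the first time in it with $|y|\le L$, we have $|x|>n$. Then $y$ moves monotonically for the rest of the window. The window therefore contains at most $2L+1$ times with $|y|\le L$. Letting $n\to\infty$ proves (a).

**(b)** Here $R_t$ and $Z_t$ refer to the column player, and constants may depend on $M$ and $L$. Call $t$ a *mixing time* if at least two columns have positive regret. If $t\ge2$ is not a mixing time, the action of round $t$ is repeated in round $t+1$.

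**Step 1: mixing with small regret is rare.** Fix $H$, and let $t$ be a mixing time with $Z_t\le H$. Regrets are integers, so two columns each have probability at least $1/(3H)$. Their payoffs differ by at least 1 against every row. By (4), the conditional variance of $\xi_t$ is bounded below by a positive constant depending on $H$.

Let $f(z)=\log(1+e^z)$, which is increasing and has $f''>0$. Since $Z_{t+1}\ge Z_t+\xi_t$ and $|\xi_t|\le cM$, the conditional expected increment of $f(Z_t)$ is always nonnegative. At the times just described, it is at least some $c_H>0$. Also $\mathbb Ef(Z_T)=O(\sqrt T)$. Therefore
$$\mathbb E\,\#\{t\le T:\ t\text{ is mixing and }Z_t\le H\}=O_H(\sqrt T). \tag{6}$$

**Step 2: windows with large regret.** Divide time into windows of length $n$, and take $H$ large in terms of $n$. Suppose $Z_t>H$ at the start of a window. Within the window, the column player's mixed action stays within $O(n/H)$ of its initial value. Its signs can thus be coupled with independent, identically distributed signs, with failure probability $O(n^2/H)\le1/n$.

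A $\pm1$ random walk visits any given site $O(\sqrt n)$ times in expectation over $n$ steps, uniformly in its bias. Indeed, if its upward probability lies in $[\frac14,\frac34]$, each point probability after $m$ steps is $O(m^{-1/2})$. Otherwise, the expected total number of visits is at most 2. So the window contributes $O(\sqrt n)$ to $K_T(L)$ in conditional expectation.

**Step 3: the remaining windows.** If $Z_t\le H$ at the start of a window, then $Z\le H+cMn$ throughout it. By (6), the expected number of such windows up to time $T$ that contain a mixing time is $O_n(\sqrt T)$. In each of the others, apart from the first window, $y$ is monotone and the contribution is at most $2L+1$.

Combining the steps gives $\limsup_T\mathbb EK_T(L)/T=O(n^{-1/2})$ for every $n$. Thus $\mathbb EK_T(L)/T\to0$, and Fatou's lemma proves (b). ∎

### D.3 Proof of Theorem 9

Take $\delta$ from Lemma 6 and set $\varepsilon=\delta/3$. Choose an integer $N$ such that:

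- $4/N\le\delta/3$;
- $2C_0/(\varepsilon^2N)\le\eta$;
- every reduced belief within $1/N$ of $(e_0,e_0)$ in the maximum norm lies in $\mathcal U$.

Let $M\ge\max(30N,\,18/\delta)$. For regret matching, we work on the event that $Z_t\le\varepsilon Mt$ for both players and all $t\ge N$. By (5), this event has probability at least $1-\eta$. We discard null sets without further comment.

**Step 1: the reduced pair $(0,0)$ is played in rounds $2,\dots,N$.** For FP started in $\mathcal O$, all four leads exceed $\frac12$ at time 1. They do not decrease while $(0,0)$ is played. The errors in (1) are at most $6N/M<\frac12$ up to time $N$, which proves the claim for FP.

For regret matching, suppose that $(0,0)$ was played in rounds $2,\dots,t$, where $1\le t\le N$. Each row with $i\ne0$ then has regret at most $3t-M<0$. Each column with $j\ne0$ has regret at most
$$7t-7-(M-1)(t-1)\le0.$$
The claim follows by induction. In both cases, the projected belief at time $N$ lies in $\mathcal U$.

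**Step 2: the projection does not converge to $z^*$.** For $t\ge N$, each action chosen in round $t+1$ has a score within $\varepsilon Mt$ of the best. By (1), its reduced score is within $(\varepsilon+6/M)t$ of the best. Reduced score differences change by at most 4 during a round.

The projection is therefore a $\delta$-path on $[N,\infty)$. By Lemma 6, it is in $\mathcal U$ at arbitrarily large times, and $z^*\notin\overline{\mathcal U}$.

**Step 3: the projection does not approach $\mathcal S$.** Suppose that the process converges. Then $x(t),y(t)=o(t)$, and the projected belief approaches $\mathcal S\cup\{z^*\}$. It moves continuously, and these two compact sets are disjoint. By Step 2, it approaches $\mathcal S$.

Consequently $v_0-v_2\ge(\frac45-o(1))t$. Played actions have score deficits $o(t)$, so columns with $j=2$ are eventually never played. Hence there is an integer $L$ such that
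$$M(u_0-u_1)=M(2Q_2-Q_1)\le L\qquad\text{for all }t.$$
By (1), the better of the two rows $(\pm1,1)$ outscores row $(+1,0)$ by
$$|y|-M(u_0-u_1)\ \ge\ |y|-L. \tag{7}$$

Let $n_T$ count the plays of row $(+1,0)$ up to round $T$. When $|y|>L$, (7) shows that FP does not play this row. It also shows that regret matching gives this row no more probability than it gives to $\{i=1\}$. The strong law for bounded martingale differences converts the latter comparison into one between counts. For both processes,
$$n_T\le K_T(L)+P_1(T)+o(T).$$

The total count of rows with $\sigma=+1$ is $(T+x(T))/2$, and it is at most $n_T+P_1(T)+P_2(T)+1$. On $\mathcal S$, we have $p_1\le\frac15$ and $p_2=0$. Therefore
$$\tfrac12T\le K_T(L)+2P_1(T)+o(T)\le K_T(L)+\tfrac25T+o(T).$$
Thus $\liminf_TK_T(L)/T\ge\frac1{10}$. This contradicts Lemma 8, whose conclusion holds simultaneously for all integers $L$. ∎

## E Proof of Proposition 10

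The absence of payoff ties follows by inspection. The signs again play matching pennies. The row player prefers $a=1$ when $y>0$ and $a=0$ when $y<0$. Let $\pi$ be the frequency of $a=1$. The column player prefers $d=1$ when $\pi>\frac9{10}$ and $d=0$ when $\pi<\frac9{10}$. A belief is an NE exactly when $x=y=0$ and its $d$-marginal is a best response to $\pi$.

**Continuous time.** Start at $t=1$ with $x=y=0$, and let both players mix their signs equally forever. Any choice of $a$ is then optimal. Play $a=1$ on the intervals $[100^{2k},100^{2k+1})$ and $a=0$ elsewhere, and let $d$ best respond.

Put $T=100^{2k+1}$. Then $\pi>\frac9{10}$ on $(T/10,T]$, so $d=1$ is played there. At time $2T$, we have $\pi\le\frac12$, while $d=1$ has frequency at least $\frac9{20}$. These beliefs are bounded away from the NE set.

**Discrete time.** By Lemma 2, every rescaled limit of the sign process is an entire solution of matching pennies. By (3), such a solution has $x=y=0$. Hence $x(t),y(t)=o(t)$, and each value of $\sigma$ has frequency tending to $\frac12$.

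A time $t$ at which $\sigma=-1$ is chosen falls into one of three classes:

1. $y(t)<0$;
2. $y(t)=0$ and $y(t+1)=-1$;
3. $y(t)=0$ and $y(t+1)=1$.

In class 3, the choice $\tau=+1$ implies $x(t)\le0$. Then $x(t+1)\le-1$, so $y(t+2)=2$ and $y(t+3)\ge1$. Thus $\sigma=+1$ is chosen at times $t+1$, $t+2$ and $t+3$. These triples are disjoint for different times in class 3, so that class has upper density at most $\frac16$.

Each time in class 1 or 2 is a time with $y<0$ or immediately precedes one. Hence $\{t:y(t)<0\}$ has lower density at least $\frac12(\frac12-\frac16)=\frac16$. It follows that $\limsup\pi\le\frac56<\frac9{10}$. So $d=0$ is eventually always played, and every limit point of the beliefs is an NE. ∎
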